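\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,hyperref}

\newtheorem*{thm-no-num}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\QZ}{\QQ_p/\ZZ_p}
\newcommand{\Gm}{\mathbb{G}_{\rm m}}
\newcommand{\Ga}{\mathbb{G}_{\rm a}}
\newcommand{\rH}{{\rm H}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\Inv}{{\rm Inv}}
\newcommand{\RG}{{\rm R}\Gamma}
\newcommand{\pr}{{\rm pr}}
\newcommand{\act}{{\rm act}}
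\newcommand{\ed}{{\rm ed}}
\newcommand{\dd}{{\rm d}}

\begin{document}
\title[Invariants of commutative group schemes]{Cohomological invariants of commutative group schemes in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the mod $p^r$ cohomological invariants, in every degree, of every commutative affine group scheme of finite type over an algebraically closed field of characteristic $p$. They are the alternating forms on a Dieudonn\'e module which satisfy one explicit identity.
\end{abstract}
\maketitle

\section*{Introduction}

\subsection*{Background}
Let $G$ be an affine group scheme of finite type over a field $k$. A cohomological invariant of $G$, in the sense of Serre \cite{GMS}, attaches a cohomology class to each $G$-torsor over each extension $K/k$, compatibly with field extensions. Finite commutative groups are the first case to understand. If $k$ is algebraically closed and the order of $G$ is invertible in $k$, then $G$ is a product of groups $\mu_n$, and its invariants come from cup products of Kummer classes.

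Suppose now that $k$ has characteristic $p$. The $p$-primary coefficients that extend Artin--Schreier--Witt characters and the Brauer group to all degrees are Kato's groups \cite{Kat82}
\[
\rH^{m+1}_{p^r}(K)=\rH^{m+1}(K,\ZZ/p^r(m)).
\]
Blinstein and Merkurjev \cite{BM} developed the theory of invariants with these coefficients. Totaro \cite{Tot22} computed the mod $p$ invariants in all degrees for several groups, including the products of copies of $\ZZ/p$ and $\mu_p$. Di Lorenzo and Pirisi \cite{DLP} treated $\ZZ/p$ with coefficients mod $p^r$.

Most finite commutative group schemes in characteristic $p$ are not products of cyclic pieces: they involve $\alpha_p$, and they vary in continuous families. To our knowledge their invariants in degree greater than two were not known, even for $\alpha_p^n$. The purpose of this paper is to compute all of them.

\subsection*{Invariants and Dieudonn\'e modules}
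Let $k$ be perfect, let $W$ be its ring of Witt vectors and let $\sigma$ be the Frobenius of $W$. For a Dieudonn\'e module $(D,\sF,\sV)$, write $\Acal^{m+1}(D)$ for the group of alternating $W$-multilinear forms $\xi:D^{m+1}\to W[1/p]/W$ such that
\begin{equation}\label{eq:main}
\xi(\sV x_0,x_1,\ldots,x_m)^{\sigma}=\xi(x_0,\sF x_1,\ldots,\sF x_m)\qquad\text{for all }x_0,\ldots,x_m\in D.
\end{equation}

\begin{thm-no-num}
Let $G$ be a commutative affine group scheme of finite type over an algebraically closed field of characteristic $p$. Let $D$ be the covariant Dieudonn\'e module of the $p$-primary part of the finite group scheme $G/G^0_{\rm red}$. Then, for all $m\geq 0$ and $r\geq 1$,
\[
\Inv^{m+1}(G,\rH_{p^r})\simeq \Acal^{m+1}(D)[p^r].
\]
\end{thm-no-num}

For a finite commutative group scheme over any perfect field, we show that the same formula gives the invariants which vanish on the largest subgroup of multiplicative type (Theorem \ref{thm:main}). In particular it gives all normalized invariants if the group is unipotent. We do not compute the invariants of groups of multiplicative type over non-closed fields.

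For $m=0$ the solutions of \eqref{eq:main} are the characters $G\to\QZ$. For $m=1$ the identity is the one satisfied by the Weil pairing. Identities of the same shape, with $\sF$ and $\sV$ interchanged, describe multilinear morphisms of group schemes \cite{Goe,Hed}.

The proof passes through the crystalline cohomology of the classifying stack $\Bcal G$. The closest earlier results on this side are due to Mondal \cite{Mon}, who recovered the Dieudonn\'e module from $\rH^2_{\rm crys}(\Bcal G)$, and to Antieau, Bhatt and Mathew \cite{ABM}, who studied $\Bcal\alpha_p$.

\subsection*{Applications}
The theorem produces invariants whose degree exceeds the dimension of the Lie algebra. These improve on the lower bound $\ed(G)\geq\dim{\rm Lie}(G)$ of Tossici and Vistoli \cite{TV} for the essential dimension of a finite group scheme.

\begin{thm-no-num}
Let $Y$ be a $p$-divisible group of height $h$ and dimension $h-1$ over an algebraically closed field of characteristic $p$. Then $\Inv^h(Y[p^n],\rH_{p^n})\simeq\ZZ/p^n$ for all $n$, and
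\[
\ed(Y[p])=\ed_p(Y[p])=h.
\]
\end{thm-no-num}

When $Y[p]$ is unipotent, this value of $\ed(Y[p])$ is the one predicted by a conjecture of Tossici \cite{Tos}. For the $p$-torsion of a supersingular elliptic curve it is due to Fakhruddin \cite{Fak}.

By a separate argument we give symbols for all mod $p$ invariants of $\alpha_p^n$ over an arbitrary field. Over an algebraically closed field, they are the sums of the invariants
\[
(u_1^p=x_1,\ldots,u_n^p=x_n)\longmapsto c\,x_{i_0}\,\dd x_{i_1}\wedge\cdots\wedge \dd x_{i_m},\qquad c\in k,\quad m\geq1.
\]

\subsection*{Content of the paper}
Section \ref{sec:log} collects the properties of Kato's groups that we need. In Section \ref{sec:BG} we prove that the invariants of a unipotent group scheme are exactly the cohomology classes of its classifying stack. Section \ref{sec:abelian} relates the identity \eqref{eq:main} to the Nygaard filtration of an abelian variety. The main theorem is proved in Section \ref{sec:main}, and Section \ref{sec:appl} contains its applications. Finally, in Section \ref{sec:wild} we use wild ramification to treat $\alpha_p^n$ over any field, as well as some non-commutative Frobenius kernels.

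\subsection*{Notation}
The field $k$ always has characteristic $p>0$. Group schemes are of finite type over $k$, and torsors are taken in the fppf topology. Differential forms are absolute. We write $Z^m$ and $B^m$ for the closed and the exact $m$-forms. Cohomology is \'etale unless otherwise indicated, and $M[n]$ is the $n$-torsion of $M$.

\section{Logarithmic de Rham--Witt cohomology}\label{sec:log}

Let $\nu_r(m)=W_r\Omega^m_{\log}$ be the \'etale sheaf of logarithmic de Rham--Witt forms \cite{Ill}. If $X$ is smooth over a field of characteristic $p$, set
\[
\rH^i(X,\ZZ/p^r(m))=\rH^{i-m}(X,\nu_r(m)),\qquad \rH^{m+1}_{p^r}(X)=\rH^{1}(X,\nu_r(m)).
\]
There are exact sequences $0\to\nu_r(m)\to\nu_{r+s}(m)\to\nu_s(m)\to0$, see \cite{CSS}. The colimits over $r$ are denoted by $\rH^i(X,\QZ(m))$ and $\rH^{m+1}_{p^\infty}(X)$. For a field $K$ we have
\begin{equation}\label{eq:torsion}
\rH^{m+1}_{p^r}(K)=\rH^{m+1}_{p^\infty}(K)[p^r],
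\end{equation}
see \cite[Section 4.2]{DLP}.

Fix $m$ and $r$, and let $\Hcal$ be the Zariski sheafification of $\rH^{m+1}_{p^r}$. We will use the following facts, valid for an integral scheme $X$ smooth over any field $k$ of characteristic $p$.

\begin{enumerate}
\item[(a)] The group $\Hcal(X)$ injects into $\rH^{m+1}_{p^r}(k(X))$. Its image consists of the classes which extend to a neighbourhood of each point of codimension one (\cite{GS}, \cite[Appendix A]{BM}).
\item[(b)] The group $\rH^i_{\rm Zar}(X,\nu_r(m))$ is computed by the Gersten complex of Milnor $K$-theory mod $p^r$ (\cite{GS}, \cite{BK}).
\item[(c)] If $X={\rm Spec}(R)$, the inverse Cartier operator is an isomorphism $\Phi:\Omega^m_R\to Z^m_R/B^m_R$, and by \cite{Ill}
\[
\rH^{m+1}_p(R)={\rm coker}\bigl(\Phi-1:\Omega^m_R\to\Omega^m_R/B^m_R\bigr).
\]
\end{enumerate}
For imperfect $k$ these statements follow from the perfect case, by writing $k$ as a filtered colimit of smooth $\mathbb{F}_p$-algebras.

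Fact (a), applied to an affine space, shows that $\rH^{m+1}_{p^r}(K)$ injects into the corresponding group of any purely transcendental extension of $K$. By (b) and \cite{Ros}, the groups $\rH^i_{\rm Zar}(X,\nu_r(m))$ do not change when $X$ is replaced by $X\times\mathbb{A}^1$. Together with the localization sequence, this shows that they vanish for $X=\Gm^n$ and $i>0$.

\section{Invariants and the cohomology of $\Bcal G$}\label{sec:BG}

In this section $k$ is any field of characteristic $p$, and $G$ is affine but not necessarily commutative.

\begin{df}
For $1\leq r\leq\infty$, the group $\Inv^{m+1}(G,\rH_{p^r})$ consists of the natural transformations $\rH^1_{\rm fppf}(K,G)\to\rH^{m+1}_{p^r}(K)$ of functors on field extensions $K/k$. An invariant is normalized if it vanishes on the trivial torsor.
\end{df}

The stack $\Bcal G$ is smooth, even if $G$ is not. If $X_0\to\Bcal G$ is a smooth atlas with \v{C}ech nerve $X_\bullet$, we put
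\[
\rH^{m+1}_{p^r}(\Bcal G)=\rH^1(X_\bullet,\nu_r(m)).
\]
This does not depend on the atlas, because smooth surjections have sections \'etale locally. Pulling back along torsors defines a map $\rH^{m+1}_{p^r}(\Bcal G)\to\Inv^{m+1}(G,\rH_{p^r})$.

Embed $G$ in a group $S$ which is a product of general linear groups and groups of unipotent upper triangular matrices. Take $X_0=S/G$. Then $X_n=S^n\times X_0$, and the two maps $X_1\to X_0$ are the projection $\pr$ and the action $\act$. The next lemma is a form of the description of invariants as balanced classes in \cite[Appendix A]{BM} and \cite{Tot22}. We give the proof for this atlas.

\begin{lm}\label{lm:balanced}
Let $r<\infty$, and assume that $k$ is infinite or that $\dim X_0\geq2$. Evaluation at the generic point of $X_0$ gives an isomorphism
\[
\Inv^{m+1}(G,\rH_{p^r})\simeq\{\alpha\in\Hcal(X_0)\mid \pr^*\alpha=\act^*\alpha\}.
\]
\end{lm}
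\begin{proof}
All $S$-torsors over fields are trivial, so $\rH^1_{\rm fppf}(K,G)$ is the set of orbits of $S(K)$ on $X_0(K)$. Hence every $\alpha$ in the right hand side defines an invariant, whose generic value is $\alpha$.

Let $a$ be an invariant and let $x\in X_0(K)$. If $g$ is the generic point of $S_K$, then $gx\in X_0(K(S))$ lies over the generic point of $X_0$, and it defines the same torsor as $x$. The extension $K(S)/K$ is purely transcendental. Thus $a(x)$ is determined by the generic value $\alpha$ of $a$.

It remains to show that $\alpha$ belongs to the right hand side. Extend it to a section of $\Hcal$ on a dense open subset $O\subset X_0$. The classes $\pr^*\alpha$ and $\act^*\alpha$ agree at the generic point of $X_1$. By (a) they agree on $\pr^{-1}(O)\cap\act^{-1}(O)$.

Let $x\in X_0$ have codimension one. Its residue field is infinite, and $S$ is open in an affine space. We can therefore find a neighbourhood $N$ of $x$ and a morphism $g:N\to S$ such that $h(y)=g(y)y$ lies in $O$ for all $y\in N$. Pulling back the previous equality along $(g,{\rm id})$ gives $\alpha=h^*\alpha$ on $N\cap O$. So $\alpha$ extends to $N$, and we conclude by (a).
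\end{proof}

The same argument shows that an invariant with values in $\rH_{p^\infty}$ is determined by its generic value. It is therefore killed by a power of $p$. By \eqref{eq:torsion}, the group $\Inv^{m+1}(G,\rH_{p^\infty})$ is the union of the groups $\Inv^{m+1}(G,\rH_{p^r})$, which are its $p^r$-torsion subgroups.

\begin{prop}\label{prop:comparison}
Let $G=U\times T$, with $U$ unipotent and $T$ affine, and let $r\leq\infty$. The natural map
\[
\ker\bigl(\rH^{m+1}_{p^r}(\Bcal G)\to\rH^{m+1}_{p^r}(\Bcal T)\bigr)\longrightarrow
\ker\bigl(\Inv^{m+1}(G,\rH_{p^r})\to\Inv^{m+1}(T,\rH_{p^r})\bigr)
\]
is an isomorphism. In particular $\Inv^{m+1}(U,\rH_{p^r})=\rH^{m+1}_{p^r}(\Bcal U)$.
\end{prop}
\begin{proof}
We may assume that $r$ is finite. Embed $U$ in a group of unipotent upper triangular matrices, and embed $T$ in a general linear group with codimension at least two. The nerve for $G$ is then a product $X_\bullet=X_\bullet^U\times X_\bullet^T$.

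By Rosenlicht's theorem, a homogeneous variety under a split unipotent group is an affine space, whether or not the stabilizer is smooth (see \cite{Bri}). So each $X^U_n$ is an affine space. Consequently $X_\bullet\to X^T_\bullet$ induces an isomorphism on the Zariski cohomology of $\nu_r(m)$.

The Leray spectral sequence from the \'etale to the Zariski topology gives an exact sequence
\[
0\to\rH^1_{\rm Zar}(X_\bullet,\nu_r(m))\to\rH^{m+1}_{p^r}(\Bcal G)\to\rH^0_{\rm Zar}(X_\bullet,\Hcal)\to\rH^2_{\rm Zar}(X_\bullet,\nu_r(m)).
\]
By Lemma \ref{lm:balanced} its third term is $\Inv^{m+1}(G,\rH_{p^r})$. The base point of $X^U_0$ makes $X_\bullet^T$ a retract of $X_\bullet$, so the analogous sequence for $T$ is a direct summand of this one. In the complementary summand the first and the last term vanish.
\end{proof}

For mod $p$ coefficients and $T=\mu_p^n$, the following lemma is contained in \cite{Tot22}.

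\begin{lm}\label{lm:diag}
If $k$ is algebraically closed and $T$ is finite of multiplicative type, then $\Inv^{m+1}(T,\rH_{p^\infty})=0$.
\end{lm}
\begin{proof}
It is enough to show that the $p$-torsion vanishes, so we take $r=1$. Write $T=\prod_i\mu_{q_i}\subset S=\Gm^n$. Then $X_0=\Gm^n$, and the action is $(s,x)\mapsto(s_i^{q_i}x_i)_i$. Split tori have no higher Zariski cohomology with coefficients in $\nu_1(m)$. Hence $\Hcal(X_j)=\rH^{m+1}_p(X_j)$, and this group is described by (c).

Forms on $X_0$ are graded by $\ZZ^n$. The differential preserves the grading, and $\Phi$ multiplies it by $p$. So
\[
\rH^{m+1}_p(X_0)=H_0\oplus\bigoplus_\ell H_\ell,
\]
where $H_0$ comes from degree zero, $\ell$ runs over the lines of $\QQ^n$, and $H_\ell$ comes from the nonzero degrees in $\ell$. The same holds for $X_1$.

The map $\pr^*$ is injective and sends degree $a$ to $(0,a)$. The map $\act^*$ sends it to $((q_ia_i)_i,a)$. No line contains nonzero degrees of both kinds, so a class with $\pr^*\alpha=\act^*\alpha$ lies in $H_0$. Finally, $H_0$ is a direct sum of copies of $k/\{c^p-c\}=0$.
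\end{proof}

\section{Syntomic cohomology of abelian varieties}\label{sec:abelian}

From here to the end of Section \ref{sec:appl} the field $k$ is perfect, and $m\geq0$ is fixed. We first do some linear algebra, and then apply it to abelian varieties.

\subsection{Dieudonn\'e lattices}
A Dieudonn\'e lattice is a finite free $W$-module $L$, with a $\sigma$-linear operator $\sF$ and a $\sigma^{-1}$-linear operator $\sV$ such that $\sF\sV=\sV\sF=p$. Its dual $L^*$ is again a Dieudonn\'e lattice, with
\begin{equation}\label{eq:dual}
\langle \sF l,x\rangle=\langle l,\sV x\rangle^\sigma,\qquad \langle l,\sF x\rangle=\langle \sV l,x\rangle^\sigma\qquad(l\in L,\ x\in L^*).
\end{equation}
On $\Lambda^jL[1/p]$ consider the bijective operator $\phi=p^{-m}\Lambda^j\sF$, and set
\[
N^jL=\{x\in\Lambda^jL\mid\phi x\in\Lambda^jL\}.
\]
We denote by $\sC_j(L)$ the complex
\[
N^jL\otimes\QZ\xrightarrow{\ \phi-1\ }\Lambda^jL\otimes\QZ,
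\]
placed in degrees $j$ and $j+1$.

Recall the Fitting decomposition $L=L_{\rm b}\oplus L_{\rm n}$, where $\sV$ is bijective on $L_{\rm b}$ and topologically nilpotent on $L_{\rm n}$. It is functorial and exact on Dieudonn\'e modules finitely generated over $W$.

\begin{lm}\label{lm:low}
The complex $\sC_j(L)$ is acyclic for $j<m$. The complex $\sC_m(L)$ is naturally quasi-isomorphic to
\[
\Lambda^mL_{\rm b}\otimes\QZ\xrightarrow{\ 1-\Lambda^m\sV\ }\Lambda^mL_{\rm b}\otimes\QZ.
\]
\end{lm}
\begin{proof}
For $j\leq m$ the operator $\phi^{-1}=p^{m-j}\Lambda^j\sV$ maps $\Lambda^jL$ into itself. It therefore gives a bijection $\Lambda^jL\to N^jL$, which transforms $\phi-1$ into $1-p^{m-j}\Lambda^j\sV$. This last map is bijective if $j<m$.

For $j=m$ we have
\[
\Lambda^mL=\bigoplus_i\Lambda^{m-i}L_{\rm b}\otimes\Lambda^iL_{\rm n}.
\]
On the summands with $i>0$ the operator $\Lambda^m\sV$ is topologically nilpotent, so $1-\Lambda^m\sV$ is bijective on them.
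\end{proof}

We identify $\Lambda^{m+1}L\otimes\QZ$ with the group of alternating forms in $m+1$ variables on $L^*$, with values in $W[1/p]/W$.

\begin{lm}\label{lm:forms}
The inclusion $N^{m+1}L\subset\Lambda^{m+1}L$ induces an isomorphism
\[
\rH^{m+1}(\sC_{m+1}(L))\simeq\Acal^{m+1}(L^*).
\]
\end{lm}
\begin{proof}
Write $\Lambda=\Lambda^{m+1}L$ and $N=N^{m+1}L$. The left hand side is
\begin{equation}\label{eq:Z}
\{x\in\Lambda[1/p]\mid(\phi-1)x\in\Lambda\}/N.
\end{equation}
If such an $x$ lies in $\Lambda$, then so does $\phi x$, and $x\in N$. Thus \eqref{eq:Z} injects into $\Lambda[1/p]/\Lambda$.

The image consists of the classes of those $x$ for which
\begin{equation}\label{eq:image}
(\phi-1)x\in\Lambda+\phi\Lambda.
\end{equation}
Indeed this condition is necessary, and it depends only on the class of $x$. Conversely, if $(\phi-1)x=a+\phi b$ with $a,b\in\Lambda$, then $(\phi-1)(x-b)=a+b\in\Lambda$.

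We now compute the dual of the lattice $\Lambda+\phi\Lambda$. Since $pL\subset\sF L\subset L$, there is a basis $(e_i)$ of $L$ such that $\sF L$ has basis $(p^{\epsilon_i}e_i)$, with $\epsilon_i\in\{0,1\}$. For a set $I$ of $m+1$ indices put $\epsilon(I)=\sum_{i\in I}\epsilon_i$. Then $\Lambda+\phi\Lambda$ has basis
\[
p^{\min(0,\,\epsilon(I)-m)}e_I.
\]
By \eqref{eq:dual}, the lattice $\sF L^*$ is dual to $\sV^{-1}L=p^{-1}\sF L$. So it has basis $(p^{1-\epsilon_i}e_i^*)$. A set $I$ contains $m+1-\epsilon(I)$ indices with $\epsilon_i=0$. It follows that the span of the elements $y_0\wedge\sF y_1\wedge\cdots\wedge\sF y_m$, with $y_i\in L^*$, has basis
\[
p^{\max(0,\,m-\epsilon(I))}e^*_I.
\]
This span is therefore the dual of $\Lambda+\phi\Lambda$.

Hence \eqref{eq:image} says that $(\phi x-x)(y_0,\sF y_1,\ldots,\sF y_m)\in W$ for all $y_i\in L^*$. By \eqref{eq:dual},
\[
(\phi x)(y_0,\sF y_1,\ldots,\sF y_m)=p^{-m}x(\sV y_0,py_1,\ldots,py_m)^\sigma=x(\sV y_0,y_1,\ldots,y_m)^\sigma.
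\]
So \eqref{eq:image} is exactly the identity \eqref{eq:main} for the class of $x$.
\end{proof}

\subsection{The Nygaard filtration}
Let $X$ be smooth over $k$. The de Rham--Witt complex $W\Omega^\bullet_X$ computes crystalline cohomology. It carries the Frobenius $\varphi$ and the Nygaard filtration $W\Omega_X^\bullet=\Ncal^0\supset\Ncal^1\supset\cdots$, with $p\Ncal^{i}\subset\Ncal^{i+1}$. The map $\varphi$ is divisible by $p^i$ on $\Ncal^i$. We use the following results, see \cite{Nyg} and \cite[Section 8.1]{BMS}.
\begin{enumerate}
\item[(d)] The reduction of $\varphi/p^i$ is a quasi-isomorphism $\Ncal^i/\Ncal^{i+1}\simeq\tau^{\leq i}\Omega^\bullet_X$. Moreover $\Ncal^{i+1}/p\Ncal^i\simeq\Omega^{\geq i+1}_X$.
\item[(e)] The complex $\RG(X,\ZZ_p(m))={\rm R}\varprojlim_r\RG(X,\ZZ/p^r(m))$ is naturally the fibre of
\[
\varphi/p^m-1:\RG(X,\Ncal^m)\longrightarrow\RG(X,W\Omega^\bullet_X).
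\]
Its derived reduction mod $p^r$ is $\RG(X,\ZZ/p^r(m))$.
\end{enumerate}
We work in the derived $\infty$-category of $\ZZ_p$-modules, so that fibres and truncations are functorial.

For an abelian variety $X$ let $L(X)=\rH^1_{\rm crys}(X/W)$. This is a Dieudonn\'e lattice, and $\rH^j_{\rm crys}(X/W)=\Lambda^jL(X)$ with $\varphi=\Lambda^j\sF$. The next lemma is a special case of the theory of Mazur and Ogus \cite[Chapter 8]{BO}.

\begin{lm}\label{lm:nygaard}
If $X$ is an abelian variety, the map $\rH^j(X,\Ncal^i)\to\Lambda^jL(X)$ is injective, and its image is $\{x\mid\varphi x\in p^i\Lambda^jL(X)\}$.
\end{lm}
\begin{proof}
Let $b_j$ be the rank of $\Lambda^jL(X)$. It is the sum of the Hodge numbers $h^{a,j-a}$. By (d), the module $\rH^j(X,\Ncal^i)$ is finitely generated of rank $b_j$. For $i\geq1$ we have an exact sequence
\[
0\to\Ncal^{i-1}/\Ncal^i\xrightarrow{\ p\ }\Ncal^i/p\Ncal^i\to\Ncal^i/p\Ncal^{i-1}\to0.
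\]
By (d) again,
\[
\dim_k\rH^j(X,\Ncal^i/p\Ncal^i)\leq\sum_{a<i}h^{a,j-a}+\sum_{a\geq i}h^{a,j-a}=b_j.
\]
So $\rH^j(X,\Ncal^i)$ is torsion free, and injectivity follows.

The conjugate spectral sequence of $X$ degenerates, so $\rH^j(X,\tau^{\leq i}\Omega^\bullet_X)$ injects into $\rH^j_{\rm dR}(X)=\Lambda^jL(X)/p$. Therefore $\rH^j(X,\Ncal^{i+1})$ consists of the $x\in\rH^j(X,\Ncal^i)$ for which $\varphi x/p^i$ is divisible by $p$. We conclude by induction on $i$.
\end{proof}

\begin{prop}\label{prop:filtration}
For an abelian variety $X$, the complex $\sC(X)=\RG(X,\QZ(m))$ has a functorial increasing filtration $\sC_{\leq j}(X)$, with $\sC_{\leq-1}(X)=0$ and graded pieces $\sC_j(L(X))$. The quotient $\sC(X)/\sC_{\leq j}(X)$ is concentrated in degrees greater than $j$.
\end{prop}
\begin{proof}
Apply $\tau^{\leq j}$ to the source and the target of the map in (e), take the fibre, and take the derived tensor product with $\QZ$. This defines $\sC_{\leq j}(X)$. By Lemma \ref{lm:nygaard}, the cohomology groups of the source and the target are the torsion free modules $N^jL(X)$ and $\Lambda^jL(X)$. Both claims follow.
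\end{proof}

\section{Cohomological invariants of commutative group schemes}\label{sec:main}

\subsection{Setup}
Let $G$ be a finite commutative group scheme over $k$. Let $M(G)$ be the contravariant Dieudonn\'e module of its $p$-primary part, normalized as in \cite{BBM}. The covariant module is
\[
D(G)={\rm Hom}_W(M(G),W[1/p]/W),
\]
with operators defined by \eqref{eq:dual}. Thus $\sV$ is bijective on $D(\ZZ/p)$, $\sF$ is bijective on $D(\mu_p)$, and both vanish on $D(\alpha_p)=k$. The other usual normalizations differ by a Frobenius twist, which does not change the isomorphism class of the group $\Acal^{m+1}(D(G))$.

By a theorem of Raynaud \cite[Th\'eor\`eme 3.1.1]{BBM}, the group $G$ is the kernel of an isogeny of abelian varieties $f:A\to B$. We get exact sequences of Dieudonn\'e modules
\[
0\to L(B)\to L(A)\to M(G)\to0,\qquad 0\to L(A)^*\to L(B)^*\to D(G)\to0.
\]
We also have $\Bcal G=[B/A]$. So $B\to\Bcal G$ is a smooth atlas, with nerve $X_n=A^n\times B$. All the maps of this simplicial scheme are homomorphisms of abelian varieties. The two maps $X_1\to X_0$ send $(a,b)$ to $b$ and to $b+f(a)$. The normalized complex of the cosimplicial module $L(X_\bullet)$ is $L(B)\to L(A)$.

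Since $k$ is perfect, there is a canonical decomposition $G=U\times T$, with $U$ unipotent and $T$ of multiplicative type.

\subsection{The main result}

\begin{thm}\label{thm:main}
Let $G=U\times T$ be a finite commutative group scheme over a perfect field. There is an isomorphism, natural in $G$,
\[
\Inv^{m+1}(G,\rH_{p^\infty})\simeq\Inv^{m+1}(T,\rH_{p^\infty})\oplus\Acal^{m+1}(D(G)).
\]
\end{thm}
\begin{proof}
By Proposition \ref{prop:comparison}, we must identify the kernel of
\begin{equation}\label{eq:res}
\rH^{m+1}_{p^\infty}(\Bcal G)\longrightarrow\rH^{m+1}_{p^\infty}(\Bcal T)
\end{equation}
with $\Acal^{m+1}(D(G))$. Choose isogenies with kernels $U$ and $T$, and let $f$ be their product. Then $X_\bullet=X^U_\bullet\times X^T_\bullet$, and $X^T_\bullet$ is a retract of $X_\bullet$.

Let $\sC'$ be the complement of the direct summand ${\rm Tot}\,\sC(X^T_\bullet)$ in ${\rm Tot}\,\sC(X_\bullet)$. The kernel of \eqref{eq:res} is $\rH^{m+1}(\sC')$. Proposition \ref{prop:filtration} gives a filtration on $\sC'$. Its graded piece $\sC'_j$ is the complement of ${\rm Tot}\,\sC_j(L(X^T_\bullet))$ in ${\rm Tot}\,\sC_j(L(X_\bullet))$.

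We claim that $\sC'_j=0$ for $j\leq m$. For $j<m$ this is Lemma \ref{lm:low}. For $j=m$, note that $\sV$ is nilpotent on $M(U)$, because $U$ is unipotent. Hence the normalized complex of $L(X^U_\bullet)_{\rm b}$ consists of a single isomorphism. By the Dold--Kan correspondence, the projection
\[
L(X_\bullet)_{\rm b}=L(X^U_\bullet)_{\rm b}\oplus L(X^T_\bullet)_{\rm b}\longrightarrow L(X^T_\bullet)_{\rm b}
\]
is a homotopy equivalence of cosimplicial $W$-modules. It remains one after the functor $\Lambda^m(-)\otimes\QZ$ is applied in each degree. The projection commutes with $\sV$, so $\sC'_m=0$ by Lemma \ref{lm:low}.

The quotient of $\sC'$ by step $m+1$ of its filtration is concentrated in degrees at least $m+2$. Together with the claim, this gives
\[
\rH^{m+1}(\sC')=\rH^{m+1}(\sC'_{m+1}).
\]
The complexes $\sC_{m+1}(L(X_n))$ start in degree $m+1$. So by Lemma \ref{lm:forms} the group $\rH^{m+1}({\rm Tot}\,\sC_{m+1}(L(X_\bullet)))$ is the equalizer of
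\[
\Acal^{m+1}(L(B)^*)\rightrightarrows\Acal^{m+1}(L(A)^*\oplus L(B)^*).
\]
A form $\xi$ is in the equalizer if and only if
\[
\xi(y_0+a_0,\ldots,y_m+a_m)=\xi(y_0,\ldots,y_m)
\]
for all $y_i\in L(B)^*$ and $a_i\in L(A)^*\subset L(B)^*$. This means that $\xi$ factors through $D(G)$. The equalizer is thus $\Acal^{m+1}(D(G))$, and the same holds for $T$.

Next we check that $\Acal^{m+1}(D(T))=0$. On $D(T)$ the operator $\sF$ is bijective and $\sV$ is nilpotent. Iterating \eqref{eq:main} we get
\[
\xi(x_0,\sF^nx_1,\ldots,\sF^nx_m)=\xi(\sV^nx_0,x_1,\ldots,x_m)^{\sigma^n},
\]
and the right hand side vanishes for large $n$. So $\rH^{m+1}(\sC')=\Acal^{m+1}(D(G))$.

Finally, we prove naturality. By construction, the form attached to a class is the image of its pullback to $B$ in $\rH^{m+1}_{\rm crys}(B/W)\otimes\QZ$. This is compatible with morphisms of isogenies. Given a homomorphism $G\to G'$ and embeddings $G\subset A$ and $G'\subset A'$, the induced embedding $G\subset A\times A'$ maps to both. Hence the isomorphism is natural and independent of the choices.
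\end{proof}

\begin{cor}\label{cor:closed}
Let $G$ be a commutative affine group scheme over an algebraically closed field. For all $r$ we have
\[
\Inv^{m+1}(G,\rH_{p^r})\simeq\Acal^{m+1}(D(G/G^0_{\rm red}))[p^r].
\]
\end{cor}
\begin{proof}
Write $G=\Gm^a\times T\times U$, with $T$ finite of multiplicative type and $U$ unipotent. The group $U^0_{\rm red}$ is an iterated extension of copies of $\Ga$, so its $\rH^1$ and $\rH^2$ vanish over every field. Together with Hilbert's Theorem 90, this shows that $G$ and $G/G^0_{\rm red}$ have the same isomorphism classes of torsors over fields. Now apply Theorem \ref{thm:main} and Lemma \ref{lm:diag}, and take $p^r$-torsion.
\end{proof}

\begin{rmk}
For $G=\ZZ/p\times\mu_p^m$ the alternating forms in $m+1$ variables are the multiples $c\cdot\det$ with $c\in k$, and \eqref{eq:main} reads $c^p=c$. This agrees with \cite{Tot22}: over an algebraically closed field, the invariants of degree $m+1$ are the multiples of the symbol $a\,\dd\!\log b_1\wedge\cdots\wedge\dd\!\log b_m$.
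\end{rmk}

\section{Some applications}\label{sec:appl}

In this section $k$ is algebraically closed, and $\Inv^{m+1}(G)$ stands for $\Inv^{m+1}(G,\rH_{p^\infty})$.

\subsection{Groups of height one}

\begin{cor}
Let $G$ be a finite commutative group scheme killed by Frobenius. Let $d$ be the dimension of its Lie algebra, and let $e$ be the dimension of the image of the $p$-th power map. Then $\Inv^{m+1}(G)$ is a $k$-vector space of dimension
\[
\binom{d}{m+1}-\binom{e}{m+1}-(d-e)\binom{e}{m}.
\]
\end{cor}
\begin{proof}
Up to a Frobenius twist, $D=D(G)$ is the Lie algebra, with $\sV=0$ and with $\sF$ equal to the $p$-th power map. So \eqref{eq:main} says that $\xi$ vanishes on $D\wedge\Lambda^m(\sF D)$. This subspace of $\Lambda^{m+1}D$ has dimension $\binom{e}{m+1}+(d-e)\binom{e}{m}$.
\end{proof}

\subsection{Truncations of $p$-divisible groups}
We normalize slopes so that $\QZ$ has slope $0$ and $\mu_{p^\infty}$ has slope $1$.

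\begin{cor}
Let $Y$ be a $p$-divisible group with slopes $\lambda_1,\ldots,\lambda_h$, repeated with multiplicity. Let $\rho$ be the number of subsets $I\subset\{1,\ldots,h\}$ with $m+1$ elements such that $\sum_{i\in I}\lambda_i=m$. There is a group $E$ of finite exponent such that, for all large $n$,
\[
\Inv^{m+1}(Y[p^n])\simeq(\ZZ/p^n)^\rho\oplus E.
\]
\end{cor}
\begin{proof}
Let $L$ be the contravariant Dieudonn\'e lattice of $Y$. We have $D(Y[p^n])=L^*/p^n$. By Corollary \ref{cor:closed} and Lemma \ref{lm:forms}, the group $\Inv^{m+1}(Y[p^n])$ is the $p^n$-torsion of the group \eqref{eq:Z}.

Decompose $\Lambda[1/p]$ according to the sign of the slopes of $\phi$. In the three summands choose lattices $\Lambda_+,\Lambda_0,\Lambda_-$ such that $\phi$ acts topologically nilpotently on $\Lambda_+$, acts bijectively on $\Lambda_0$, and $\phi^{-1}$ acts topologically nilpotently on $\Lambda_-$. As $k$ is algebraically closed, the image of their sum under $\phi-1$ contains their sum. Hence $p^c\Lambda\subset(\phi-1)N$ for some $c$.

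The kernel of $\phi-1$ is $\QQ_p^\rho$, and its image in \eqref{eq:Z} is $(\QZ)^\rho$. The quotient $E$ embeds in $\Lambda/(\phi-1)N$, so it is killed by $p^c$. Since a divisible subgroup is a direct summand, the formula holds for $n\geq c$.
\end{proof}

\subsection{Essential dimension}
We use two known bounds. If $G$ has a nonzero invariant with values in $\rH^n_p$, then $\ed(G)\geq\ed_p(G)\geq n$, see \cite[Lemma 3.1]{Tot19} and \cite[Section 2]{DLP}. If $G$ is trigonalizable of order $p^n$, then $\ed(G)\leq n$, see \cite{TV}. Over our field $k$, every finite commutative group scheme is trigonalizable.

\begin{thm}\label{thm:ed}
Let $Y$ be a $p$-divisible group of height $h$ and dimension $h-1$. Then $\Inv^h(Y[p^n])\simeq\ZZ/p^n$, and $\ed(Y[p])=\ed_p(Y[p])=h$.
\end{thm}
\begin{proof}
Let $D=L^*$ be the covariant lattice of $Y$, and fix a generator $\delta$ of the module of $W$-valued alternating $h$-forms on $D$. The quotient $D/\sV D$ has length $h-1$. So there is a unit $u\in W$ with
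\[
\delta(\sV y_1,\ldots,\sV y_h)^\sigma=p^{h-1}u\,\delta(y_1,\ldots,y_h).
\]
Evaluating at $(x_0,\sF x_1,\ldots,\sF x_{h-1})$ and dividing by $p^{h-1}$, we find
\[
\delta(\sV x_0,x_1,\ldots,x_{h-1})^\sigma=u\,\delta(x_0,\sF x_1,\ldots,\sF x_{h-1}).
\]
The right hand side is a unit for suitable $x_i$, because $D/\sF D$ has length one.

The alternating $h$-forms on $D/p^n$ are the $c\delta$ with $c\in p^{-n}W/W$. By the last formula, $c\delta$ satisfies \eqref{eq:main} if and only if $uc^\sigma=c$. As $k$ is algebraically closed, we can write $u=w/w^\sigma$ for a unit $w$. So the solutions form the cyclic group $w\cdot(p^{-n}\ZZ_p/\ZZ_p)$.

For $n=1$ we obtain a nonzero invariant with values in $\rH^h_p$. Since $Y[p]$ has order $p^h$, the two bounds above agree.
\end{proof}

\begin{cor}
If $A$ is an abelian variety of dimension $g$ and $p$-rank $g-1$, then $\ed(A[p])=\ed_p(A[p])=g+1$.
\end{cor}
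\begin{proof}
We have $A[p]\simeq\mu_p^{g-1}\times E[p]\times(\ZZ/p)^{g-1}$, where $E$ is a supersingular elliptic curve. The product of the first two factors is $Y[p]$, for a $p$-divisible group $Y$ of height $g+1$ and dimension $g$. The invariant from Theorem \ref{thm:ed} gives the lower bound.

The connected group $E[p]$ and the \'etale group $(\ZZ/p)^{g-1}$ both embed in the Witt group $W_2$. So $A[p]$ embeds in $S=\Gm^{g-1}\times W_2$, which has no nontrivial torsors over fields. Every $A[p]$-torsor over a field therefore comes from a point of $S/A[p]$, a variety of dimension $g+1$.
\end{proof}

\section{Explicit invariants via wild ramification}\label{sec:wild}

We return to an arbitrary field $k$ of characteristic $p$, and we work with mod $p$ coefficients. We compute invariants by descent from an affine space, looking at the leading term of a class at infinity. This technique was applied to $\Bcal\ZZ/p=[\mathbb{A}^1/\Ga]$ in \cite[Section 6]{DLP}. The leading term below is a graded version of Kato's refined Swan conductor \cite{Kat89}, see also \cite{Izh}.

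\subsection{Leading terms}
Let $R$ be a polynomial ring over $k$, graded by giving each variable a positive degree. This grades $\Omega^m_R$, with $\dd$ of degree zero. The operator $\Phi$ multiplies degrees by $p$. So by (c) the group $\rH^{m+1}_p(R)$ is the direct sum of $\rH^{m+1}_p(k)$ and of the subgroup generated by the forms of positive degree. Let ${\rm P}_e$ be the subgroup generated by the forms of degrees $1,\ldots,e$, and write $\omega_e$ for the component of degree $e$ of a form $\omega$.

\begin{lm}\label{lm:lead}
For $e\geq1$, the rule $\omega\mapsto\dd\omega_e$ defines an injective map ${\rm P}_e/{\rm P}_{e-1}\to\Omega^{m+1}_R$. It commutes with graded homomorphisms of polynomial $k$-algebras.
\end{lm}
\begin{proof}
Let $\omega$ be a sum of forms of degrees $1,\ldots,e$. Suppose that $\omega=(\Phi-1)\eta$ modulo exact forms. We can take $\eta$ without component of degree zero. If $\eta=0$, then $\omega_e$ is exact. Otherwise let $e'$ be the highest degree of $\eta$. The highest component of $(\Phi-1)\eta$ is $\Phi(\eta_{e'})$, which is closed and nonzero modulo exact forms. So $pe'\leq e$, and $\omega_e$ is closed in any case. This shows that the map is well defined.

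If $\omega_e$ is closed, then modulo exact forms it equals $\Phi(\eta)$, with $\eta$ zero or of degree $e/p$. It has the same class as $\eta$, so the class of $\omega$ is in ${\rm P}_{e-1}$. The last claim is clear.
\end{proof}

We call $\dd\omega_e$ the leading term of the class of $\omega$.

Suppose that a unipotent group scheme $G$ has an atlas for which all the $X_n$ are affine spaces. Then $\rH^0(X_\bullet,\nu_1(m))$ is a constant cosimplicial group, by homotopy invariance. So Proposition \ref{prop:comparison} and the descent spectral sequence give
\begin{equation}\label{eq:descent}
\Inv^{m+1}(G,\rH_p)=\{\alpha\in\rH^{m+1}_p(X_0)\mid\pr^*\alpha=\act^*\alpha\}.
\end{equation}

\subsection{The group $\alpha_p^n$}
An $\alpha_p^n$-torsor over $K$ is given by equations $u_i^p=x_i$, where $x_i\in K$ is unique modulo $K^p$. Let $I=\{i_1<\cdots<i_j\}$ be a nonempty subset of $\{1,\ldots,n\}$, and let $\psi\in\Omega^{m+1-j}_k$. We put
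\[
\omega_I(\psi)=x_{i_1}\,\dd x_{i_2}\wedge\cdots\wedge\dd x_{i_j}\wedge\psi.
\]

\begin{thm}
Let $k$ be any field of characteristic $p$. The constants and the forms $\omega_I(\psi)$ give an isomorphism
\[
\Inv^{m+1}(\alpha_p^n,\rH_p)\simeq\rH^{m+1}_p(k)\oplus\bigoplus_{|I|=1}B^m_k\oplus\bigoplus_{2\leq|I|\leq m+1}Z^{m+1-|I|}_k.
\]
\end{thm}
\begin{proof}
We use \eqref{eq:descent} with $X_0=\mathbb{A}^n$, on which $\Ga^n$ acts by $x_i\mapsto x_i+s_i^p$. Give $x_i$ degree $p$ and $s_i$ degree $1$, so that $\pr^*$ and $\act^*$ are graded.

Let $\psi$ be closed. The leading term of $\omega_I(\psi)$ is $\dd x_I\wedge\psi$, and
\[
\act^*\omega_I(\psi)-\pr^*\omega_I(\psi)=s_{i_1}^p\,\dd x_{i_2}\wedge\cdots\wedge\dd x_{i_j}\wedge\psi.
\]
This form is exact if $j\geq2$, and also if $\psi$ is exact. So the classes in the statement are invariants. They are independent by Lemma \ref{lm:lead}.

Conversely, let $\alpha$ be a nonzero normalized invariant. Take the smallest $j$ such that $\alpha\in{\rm P}_{pj}$, and let $\theta$ be the leading term. Then $\pr^*\theta=\act^*\theta$. The substitution $x_i\mapsto x_i+s_i^p$ fixes each $\dd x_i$, so the coefficients of $\theta$ do not depend on $x$. Thus
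\[
\theta=\sum_{|I|=j}\dd x_I\wedge\psi_I,\qquad\psi_I\in\Omega^{m+1-j}_k.
\]
Each $\psi_I$ is closed, because $\theta$ is. If $j\geq2$, we subtract the invariant $\sum_I\omega_I(\psi_I)$ and so decrease $j$.

If $j=1$, then $\alpha$ is the class of $\sum_ix_i\psi_i$. Write $\psi_i=\Phi(\chi_i)$ modulo exact forms. The class of $\sum_is_i^p\psi_i$ vanishes, and it equals the class of $\sum_is_i\chi_i$. By Lemma \ref{lm:lead},
\[
\sum_i(\dd s_i\wedge\chi_i+s_i\,\dd\chi_i)=0.
\]
Hence all the $\chi_i$ vanish, and all the $\psi_i$ are exact.
\end{proof}

\begin{rmk}
If $k$ is perfect and $m\geq1$, only the summands with $|I|=m+1$ survive, and we find $\Lambda^{m+1}(k^n)$. This is an independent check of Theorem \ref{thm:main}, since for $\alpha_p^n$ and $m\geq 1$ both sides of \eqref{eq:main} vanish.
\end{rmk}

\subsection{Non-commutative Frobenius kernels}
We end with a family of non-commutative examples, where Lie algebra cocycles take the place of alternating forms.

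\begin{prop}
Let $U$ be a unipotent group over a perfect field $k$, with an action of $\Gm$ by automorphisms. Assume that $k[U]$ is a polynomial ring on homogeneous generators of positive weights, whose sum is less than $p$. Let $G$ be the Frobenius kernel of $U$. For $m\geq1$, the group $\Inv^{m+1}(G,\rH_p)$ is isomorphic to the group of Chevalley--Eilenberg $(m+1)$-cocycles of ${\rm Lie}(U)$ with coefficients in $k$.
\end{prop}
\begin{proof}
We use \eqref{eq:descent} with $X_0=U^{(p)}$, on which $U$ acts by left translations through the Frobenius morphism. The action is graded once the weights of $X_0$ are multiplied by $p$. Frobenius is faithfully flat and has zero differential, so a form $\theta$ on $X_0$ satisfies $\pr^*\theta=\act^*\theta$ if and only if it is left invariant. Thus the leading term of an invariant is a closed left invariant form. Such forms are the cocycles of ${\rm Lie}(U^{(p)})$, which is a Frobenius twist of ${\rm Lie}(U)$.

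Conversely, let $\theta$ be a homogeneous cocycle of degree $m+1$. Before rescaling, its weight $w$ satisfies $1\leq w<p$. Let $\omega$ be the contraction of $w^{-1}\theta$ with the Euler vector field, so that $\dd\omega=\theta$. The difference $\act^*\omega-\pr^*\omega$ is a closed element of $k[U]^p\otimes\Omega^m_{X_0}$. Since $m\geq1$, its components have weight between $1$ and $w$ in the second factor. They are therefore exact, again by Euler's formula.

So $\theta\mapsto\omega$ extends to an additive map from cocycles to invariants. It is bijective by Lemma \ref{lm:lead} and induction on the degree, because $\rH^{m+1}_p(k)=0$.
\end{proof}

\end{document}
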